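\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathcal I}
\newcommand{\FF}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\coll}{coll}

\title[Kalmanson metrics in logarithmic dimension]{Kalmanson metrics, outerplanar graphs, and dimension reduction in $\ell_1$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an $\ell_1$ analogue of the Johnson--Lindenstrauss lemma for Kalmanson metrics, also known as circular decomposable metrics. Every such metric on $n$ points embeds with distortion $1+\eps$ into $\ell_1$ of dimension $O(\eps^{-2}\log^2(1/\eps)\log n)$. This closes the gap between the volume lower bound $\Omega(\log n)$ and the upper bound $O(\log^2 n)$ proved by Charikar and Sahai in 2002. For $n\ge\eps^{-2}$ our dimension is optimal up to a factor $O(\log^3(1/\eps))$. The theorem applies to weighted outerplanar and $K_{2,3}$-minor-free graphs, and to both the shortest-path distance and the effective resistance on a face of a planar graph.
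\end{abstract}

\maketitle

\section{Introduction}

Imagine that we wish to replace a table of distances on $n$ points by a short list of coordinates for each point. A map $f$ from a metric space to a normed space has \emph{distortion} at most $D$ if, after rescaling $f$,
$$d(x,y)/D\le \|f(x)-f(y)\|\le d(x,y)\qquad\text{for all }x,y.$$
When the distances are Euclidean, the lemma of Johnson and Lindenstrauss \cite{JL} achieves distortion $1+\eps$ with $O(\eps^{-2}\log n)$ coordinates. For the $\ell_1$ norm there is no such general theorem. Brinkman and Charikar \cite{BC} found $n$-point subsets of $\ell_1$ which need dimension $n^{\Omega(1/D^2)}$ for distortion $D$. The problem is then to determine which $\ell_1$ metrics do fit in logarithmic dimension.

Charikar and Sahai began that study in \cite{CS}. They treated three classes: tree metrics, circular decomposable metrics, and metrics of $K_{2,3}$-minor-free graphs. For each they obtained dimension $O(\log^2 n)$ with constant distortion, while a volume argument gives only $\Omega(\log n)$. The gap for trees became Question 3.6 on Matou\v sek's list \cite{Mat}. It was closed by Lee, de Mesmay and Moharrami \cite{LMM}, whose dimension for distortion $1+\eps$ is $O(\eps^{-4}\log(1/\eps)\log n)$. Lee and Moharrami \cite{LM} then showed that for small $\eps$ and $n\ge \eps^{-2}$ the $n$-point star needs dimension
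\begin{equation}\label{lower}
\Omega\Big(\frac{\log n}{\eps^2\log(1/\eps)}\Big).
\end{equation}
To our knowledge $O(\log^2 n)$ has remained the best bound for the other two classes, even at constant distortion. Here we close the gap for both.

Circular decomposable metrics are the same as the metrics studied by Kalmanson \cite{Kal} in connection with the travelling salesman problem. Like tree metrics they are sums of splits. The difficulty is that their splits may cross. In a tree, the splits separating two points are the edges of one path. In a circular system, two nearby points may be separated by small portions of many crossing families of splits, each family at its own scale.

\section{Outline and Results}

Section~\ref{prelim} recalls the definitions and sorts the splits along a binary tree. Our main result is Theorem~\ref{main}: every Kalmanson metric on $n$ points embeds with distortion $1+\eps$ into $\ell_1$ of dimension $O(\eps^{-2}\log^2(1/\eps)\log n)$. Section~\ref{sparse} proves the four lemmas behind it, and Section~\ref{construct} assembles them into the embedding. In Section~\ref{future} we apply the theorem to graphs and electrical networks, and list what remains open.

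Two ideas come from \cite{LMM}: spreading a split over a number of coordinates chosen scale by scale, and choosing those coordinates in the manner of Schulman's tree codes \cite{Sch}. Our versions are Lemmas~\ref{tickets} and~\ref{code}. The crossings are handled by Lemmas~\ref{onepillar} and~\ref{marking}. Our final estimate counts collisions in order of magnitude, as is done for sparse vectors in \cite{BGIKS}. The only outside result used in the proof of Theorem~\ref{main} is Theorem~\ref{kal}.

\section{Preliminaries}\label{prelim}

Logarithms are to base $2$, except for $\ln$. All norms are $\ell_1$ norms, and all constants in $O(\cdot)$ are absolute.

\subsection{Splits and intervals}
A metric $d$ on $[n]=\{1,\dots,n\}$ is \emph{Kalmanson} if, after renumbering the points,
$$d(i,k)+d(j,l)\ge\max\{d(i,j)+d(k,l),\ d(i,l)+d(j,k)\}\qquad\text{for } i<j<k<l.$$
A set \emph{separates} $x$ and $y$ if it contains exactly one of them. The following is proved in \cite{CF} and \cite{CFT}. It is usually stated for arcs of the circular order, but either an arc or its complement is an interval of $[n]$.

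\begin{theorem}\label{kal}
A metric satisfies the Kalmanson inequalities in the order $1,\dots,n$ if and only if the intervals of $[n]$ can be given non-negative weights so that $d(x,y)$ is the total weight of the intervals separating $x$ and $y$.
\end{theorem}

Let $L=\lceil\log(n+1)\rceil$. We multiply the weights by a large number and round them to integers, at the cost of a distortion arbitrarily close to $1$. Thus we may assume that we have a set $X\subseteq[2^L-1]$ and a finite multiset $\II$ of intervals of $[2^L-1]$ such that
\begin{equation}\label{count}
d(x,y)=\#\{I\in\II: I\text{ separates }x,y\}\ \ge\ L\qquad\text{for distinct }x,y\in X.
\end{equation}
A \emph{pair} will always mean two points $x<y$ of $X$. A \emph{gap} is a half-integer, and the two \emph{end gaps} of an interval $[a,b]$ are $a-\frac12$ and $b+\frac12$.

\subsection{Pillars and ranks}
Regard $1,\dots,2^L-1$ as the nodes of the complete binary search tree. The root has level $1$, the leaves have level $L$, and each node counts as its own ancestor. An interval has a unique node of least level, and that node is an ancestor of all its points. Borrowing a word from \cite{DM}, we call it the \emph{pillar} of the interval. Let $\II_\nu$ consist of the members of $\II$ with pillar $\nu$, and let $w_\nu(x)$ be the number of them containing $x$. For $r\ge1$ put
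$$H_\nu(r)=\{x\in[2^L-1]: w_\nu(x)\ge r\}.$$
This set is either empty or an interval with pillar $\nu$, and it shrinks as $r$ grows.

For a pair $x<y$ we always write $\omega$ for the pillar of $[x,y]$, which is the lowest common ancestor of $x$ and $y$. The proper ancestors of $\omega$ are the \emph{upper} nodes of the pair. They lie outside $[x,y]$. The ancestors of $x$ strictly below $\omega$ form the \emph{$x$-branch}, and the $y$-branch is defined likewise. An interval separating $x$ and $y$ has its pillar at an upper node, at $\omega$, or on a branch. For each $\nu\ne\omega$, the separating members of $\II_\nu$ all contain the same one of $x,y$. Also
\begin{equation}\label{branch}
\sum_{\nu\in x\text{-branch}}w_\nu(x)+\sum_{\nu\in y\text{-branch}}w_\nu(y)\le d(x,y).
\end{equation}

Number the members of $\II_\nu$ as $1,2,\dots$ by increasing left endpoint, and call this rank $\alpha$. Number them again by decreasing right endpoint, and call this rank $\beta$. Ties are broken arbitrarily. For $I\in\II_\nu$, a point $x\le\nu$ lies in $I$ exactly when $\alpha(I)\le w_\nu(x)$. A point $x\ge\nu$ lies in $I$ exactly when $\beta(I)\le w_\nu(x)$.

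\begin{example}\label{cancel}
Let $L=3$. The intervals $[1,4],[2,5],[3,6]$ have pillar $4$ and ranks $(\alpha,\beta)=(1,3),(2,2),(3,1)$. Two of them separate $1$ from $6$, yet $w_4(1)=w_4(6)=1$. So crossing intervals can cancel completely if we add them into one coordinate.
\end{example}

\section{Sparse vectors from split systems}\label{sparse}

\begin{theorem}\label{main}
For $n\ge2$ and $0<\eps\le1/2$, every Kalmanson metric on $n$ points embeds with distortion at most $1+\eps$ into $\ell_1$ of dimension
$$O\big(\eps^{-2}\log^2(1/\eps)\,\log n\big).$$
\end{theorem}

It suffices to achieve distortion $1+O(\eps)$ when $\eps=2^{-P}$ for a large integer $P$. Fix any submultiset $\FF\subseteq\II$ whose members satisfy $\alpha\le\beta$, and let $d_\FF(x,y)$ count its members separating $x$ and $y$. We will construct a map $f$, with $O(P^2L/\eps^2)$ coordinates, such that every pair satisfies
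\begin{equation}\label{goal}
d_\FF(x,y)-O(\eps)\,d(x,y)\le\|f(x)-f(y)\|\le d_\FF(x,y).
\end{equation}
The reflection $x\mapsto 2^L-x$ preserves the tree and exchanges $\alpha$ with $\beta$. So the construction applies both to the intervals with $\alpha\le\beta$ and to those with $\alpha>\beta$. Concatenating the two maps will prove the theorem.

For $i\ge0$, the \emph{shell} $(\nu,i)$ consists of the $I\in\FF\cap\II_\nu$ with $2^i\le\alpha(I)<2^{i+1}$. It has at most $2^i$ members. Since $\alpha\le\beta$, all of them are contained in $H_\nu(2^i)$.

\subsection{Crossings at one pillar}
First we prevent the cancellation seen in Example~\ref{cancel}.

\begin{lemma}\label{onepillar}
There are a power of two $q$, with $1/\eps\le q=O(1/\eps)$, and a set of $N=3(P+3)$ \emph{bundles} with the following property. Each $I\in\FF$ can be given a bundle $b(I)$ and a probability vector $\xi_I$ on $[q]$ so that:
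\begin{enumerate}
\item[(a)] Each shell $(\nu,i)$ uses at most three bundles, and the sum of $\xi_I(a)$ over the shell is at most $2^{i+1}/q$ for every $a\in[q]$.
\item[(b)] For every pair $x<y$ we can discard $O(\eps\, d(x,y))$ members of $\FF\cap\II_\omega$ so that the rest satisfy the following. If $I$ contains $x$ but not $y$, and $J$ contains $y$ but not $x$, and $b(I)=b(J)$, then $\xi_I$ and $\xi_J$ have disjoint supports.
\end{enumerate}
\end{lemma}

\begin{proof}
We work with the members of $\FF$ at one pillar. The \emph{span} of $I$ is the integer interval $[\alpha(I),\beta(I)]$, and $\ell(I)$ is its number of points. Let $\cov(t)$ be the number of spans containing $t$, and let $c(I)$ be the minimum of $\cov$ on the span of $I$. Note that $1\le c(I)\le\cov(\alpha(I))\le\alpha(I)$.

The \emph{class} of $I$ is $(j,j')=(\lfloor\log\ell(I)\rfloor,\lfloor\log c(I)\rfloor)$, and we put $\tau(I)=j-j'$. The \emph{kind} of $I$ is low if $\tau<-P$, high if $\tau>P$, and middle otherwise. The bundle of $I$ records its kind and its shell index $i$ modulo $P+3$.

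Next we assign \emph{tags}. All low intervals get one tag, and all high intervals get another. Sort each middle class $(j,j')$ by $\alpha$ and cut it into consecutive runs of $\lceil\eps2^{(j+j')/2}\rceil$ intervals, the last run possibly shorter. The tag of a middle interval records $\tau$ and the index of its run modulo
$$p_\tau=\lceil 4\eps^{-1}2^{-|\tau|/2}\rceil+1.$$
There are $q_0=2+\sum_{|\tau|\le P}p_\tau=\Theta(1/\eps)$ tags. Let $q$ be the least power of two with $q\ge2q_0$. Within shell $i$, a tag used $m>0$ times receives its own $\lceil mq/2^{i+1}\rceil$ elements of $[q]$. This uses at most $q/2+q_0\le q$ elements. Let $\xi_I$ be uniform on the elements given to the tag of $I$ in its shell. Then (a) holds.

For (b) put $D=d(x,y)$, $r=w_\omega(x)$ and $r'=w_\omega(y)$. The two families in question are
$$A=\{I:\alpha(I)\le r,\ \beta(I)>r'\},\qquad B=\{J:\alpha(J)>r,\ \beta(J)\le r'\}.$$
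We may assume $B\ne\emptyset$, so that $0<r'-r\le D$. The spans from $A$ contain $[r,r'+1]$, and the spans from $B$ lie in $[r+1,r']$. A span which meets $[r+1,r']$ and is not from $A$ has an endpoint there. Hence $|A|\le\cov(t)\le3D$ for $r<t\le r'$. For $I\in A$ and $J\in B$ this gives
$$c(I)\le3D,\qquad \ell(J)\le D,\qquad |A|\le c(J)\le 3D.$$

If some $J\in B$ is high then $|A|\le c(J)<\eps\ell(J)\le\eps D$, and we discard all of $A$. So assume that no member of $B$ is high. A low $I\in A$ has $\ell(I)<\eps c(I)\le3\eps D$, and its span contains $r$. There are at most $3\eps D$ of these, and we discard them. Finally, each middle class has at most one run containing both a member with $\alpha\le r$ and a member with $\alpha>r$. Such a run has at least two members, and so has at most $2\eps2^{(j+j')/2}$. We discard it whenever $2^j\le D$ and $2^{j'}\le3D$. Summing two geometric series shows that this removes $O(\eps D)$ intervals.

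Suppose that $I\in A$ and $J\in B$ remain, have the same bundle, and have overlapping supports. Both must be middle. Then $\ell(I)<2^{P+1}c(I)\le2^{P+1}\alpha(I)$, so
$$\alpha(I)<\alpha(J)\le\beta(I)<2^{P+2}\alpha(I).$$
Their shell indices differ by at most $P+2$ and are therefore equal. Thus $I$ and $J$ have the same tag, and in particular $\tau(I)=\tau(J)$. Since their spans are nested, $\ell(I)\ge\ell(J)$ and $c(I)\le c(J)$. This forces them to have the same class $(j,j')$. It follows that $\alpha(J)-\alpha(I)\le\ell(I)-\ell(J)<2^j$.

Consider the members of this class with $\alpha(I)\le\alpha\le t$, where $t=\alpha(I)+2^j-1$. There are at most $2^j$ of them. Each of their spans contains $t$, and we can choose in each a point where $\cov<2^{j'+1}$. The spans whose chosen point is at most $t$ all contain the largest such point, so there are fewer than $2^{j'+1}$ of them. The same holds on the other side of $t$. Hence the positions of $I$ and $J$ in their class differ by less than $4\cdot2^{\min(j,j')}$, and their run indices differ by at most $p_\tau-1$. Having the same tag, they lie in the same run. That run was discarded, a contradiction.
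\end{proof}

\subsection{Tickets and packets}
Now we decide how widely each interval is to be spread. Give each node $\nu$ a counter $r_\nu$, initially $1$, and call $H_\nu(r_\nu)$ its \emph{current interval}. To issue a \emph{ticket} of \emph{value} $h$ to $\nu$ is to increase $r_\nu$ by $h$. The \emph{start} of the ticket is the old value $r$ of the counter. We say that the ticket contains a point, or meets a set, if $H_\nu(r)$ does. Each ticket also has one of $2L$ \emph{slots}.

For $h=1,2,4,\dots$ in turn we carry out the following, stopping after a value larger than $|\II|$.
\begin{itemize}
\item Issue to every node $\nu$ a ticket of value $h$ with slot $-\lev(\nu)$.
\item For $s=1,\dots,L$ in turn, look at the nonempty current intervals of the nodes of level at least $s$. From those which are maximal under inclusion, choose a minimal subfamily with the same union. Issue to each chosen node a ticket of value $h$ with slot $s$.
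\end{itemize}

For a nonempty shell $(\nu,i)$ and a value $h$, the \emph{packet} $p=(\nu,i,h)$ is the set of tickets of $\nu$ with value $h$ and start in $(2^{i-1},2^i]$, provided there are any. We write $h_p=h$, $m_p$ for its number of tickets, $\Sigma_p$ for its set of slots, and
$$g_p=\lfloor\log m_p\rfloor,\qquad H_p=H_\nu(2^i).$$
Note that $|\Sigma_p|=m_p\le L+1$. Every ticket of $p$ contains all of $H_p$, and so does every earlier current interval of $\nu$.

Let $V_{\nu,i}$ be the sum of $h_pm_p$ over the packets of the shell. We split each interval $I$ of the shell into \emph{pieces} $(I,p)$, one for each of these packets, of \emph{weight} $\theta_p=h_pm_p/V_{\nu,i}$. The weights of the pieces of $I$ add to $1$. A piece contains or separates whatever $I$ does.

\begin{lemma}\label{tickets}
The tickets and packets have the following properties.
\begin{enumerate}
\item[(a)] The tickets of $\nu$ containing $x$ have total value at most $2w_\nu(x)$.
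\item[(b)] A point lies in at most two tickets of a given value and slot.
\item[(c)] A packet $p=(\nu,i,h)$ has $\theta_p\le4h_pm_p/2^i$. So its pieces weigh at most $4h_pm_p$ in total.
\item[(d)] At most three packets of a node share the same $h_p$ and $g_p$.
\item[(e)] If $\sigma\in\Sigma_p$ and $h'<h_p$, then at most four tickets of value $h'$ and slot $\sigma$ meet $H_p$.
\item[(f)] Let $p$ be a packet at level $\lev(\omega)+\Delta$ on the $x$-branch of a pair, with $x\in H_p$ and $h_p\ge2$. Then at least $\Delta$ tickets of value $h_p/2$ on the $x$-branch contain $x$. The same holds for $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every node receives a ticket of every value. So when value $h$ begins, all counters are at least $h$, and no ticket more than doubles a counter. This gives (a).

In a family of intervals which is minimal for its union, no point lies in three members. Intervals with distinct pillars of the same level are disjoint. These two facts give (b).

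For (c) we need $V_{\nu,i}\ge2^{i-2}$. This is clear for $i=0$. Otherwise let $r$ be the first value of the counter above $2^{i-1}$, so that $r\le2^i$. The ticket with start $r$ has value at least that of the previous ticket, which is at least $r-2^{i-1}$. Also $V_{\nu,i}\ge2^i-r$, because the counter eventually passes $2^i$. Adding gives $2V_{\nu,i}\ge2^{i-1}$.

For (d), the starts of the tickets of value $h$ at $\nu$ form an arithmetic progression with difference $h$ and first term at least $h$. Apart from the first and the last, each window $(2^{i-1},2^i]$ that it meets contains exactly $2^{i-1}/h$ terms. These numbers are distinct powers of two.

In (e), a negative slot allows only the ticket of the node $\nu$ of $p$. If $\sigma>0$ then $\lev(\nu)\ge\sigma$. So when the tickets of value $h'$ and slot $\sigma$ were chosen, the current interval $Q\supseteq H_p$ of $\nu$ was a candidate. A chosen interval is not properly contained in $Q$. If it meets $Q$ it therefore contains an endpoint of $Q$, and (b) applies.

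For (f), the current interval of the node of $p$ contains $x$ throughout the stage of value $h_p/2$. So for each slot $s$ with $\lev(\omega)<s\le\lev(\omega)+\Delta$, some node of level at least $s$ receives a ticket containing $x$. That node is on the $x$-branch.
\end{proof}

\subsection{Crossings between levels}
At the upper nodes of a pair, packets of many different values may each contribute a small amount to the distance. Together they could occupy too many coordinates. We repair this by setting aside a small part of each packet, using the covering argument familiar from the Hardy--Littlewood maximal inequality.

\begin{lemma}\label{marking}
Some pieces can be \emph{marked} so that:
\begin{enumerate}
\item[(a)] The marked pieces of each packet $p$ weigh at most $256\,\eps h_pm_p$.
\item[(b)] For every pair $x<y$, consider the unmarked pieces at upper nodes which separate $x$ and $y$. After discarding weight at most $2\eps\, d(x,y)$, the rest belong to a set of packets with $\sum m_p\le32PL$.
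\end{enumerate}
\end{lemma}

\begin{proof}
For a packet $p$ at an upper node of $x<y$, let $a_p(x,y)$ be the weight of its pieces separating the pair. For other packets let $a_p(x,y)=0$. Put
$$c_p(x,y)=\sum_{\sigma\in\Sigma_p}\ \ \sum_{p':\ \sigma\in\Sigma_{p'},\ h_{p'}\le\eps^2h_p}\frac{a_{p'}(x,y)}{m_{p'}}.$$
Call the pair \emph{bad} for $p$ if $0<\eps\, a_p(x,y)\le c_p(x,y)$. Mark each piece of $p$ which separates some pair that is bad for $p$.

To prove (a), fix $p$. View its bad pairs as open segments $(x,y)$, and select a minimal subfamily with the same union. Each gap lies in at most two selected segments. A marked piece has an end gap in some selected segment. It separates that selected pair, since its pillar lies outside $[x,y]$. So the marked weight is at most $\eps^{-1}\sum c_p(x,y)$, summed over the selected pairs.

If $a_{p'}(x,y)>0$ then every ticket of $p'$ contains $x$ or $y$. By Lemma~\ref{tickets}(b) there are at most four such packets for a given slot and value $h'$. By Lemma~\ref{tickets}(c) each has $a_{p'}(x,y)/m_{p'}\le4h'$. The values $h'\le\eps^2h_p$ sum to at most $2\eps^2h_p$, so every pair has
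$$c_p(x,y)\le32\eps^2h_pm_p.$$
A selected pair has at least one point in $H_p$. If it has only one, then its segment contains an end gap of $H_p$. There are at most four such pairs, and they contribute at most $128\eps^2h_pm_p$.

For the other selected pairs, a contributing packet $p'$ has tickets which meet $H_p$. By Lemma~\ref{tickets}(e) there are at most four such packets in all, for a given slot of $p$ and value $h'$. A piece has two end gaps, so it separates at most four selected pairs. Hence the sum of $a_{p'}(x,y)/m_{p'}$ over the selected pairs is at most $16h'$. These pairs therefore contribute at most $m_p\cdot4\cdot16\cdot2\eps^2h_p=128\eps^2h_pm_p$, and (a) follows.

To prove (b), fix the pair. Call a packet \emph{live} if it is at an upper node and has an unmarked separating piece. A live packet has $c_p(x,y)<\eps\, a_p(x,y)$. Say that a slot of a live packet $p'$ is \emph{taken} if it is also a slot of a live packet $p$ with $h_{p'}\le\eps^2h_p$. Discard the separating pieces of every live packet which has at least half its slots taken. Their weight is at most
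$$2\sum_{p\text{ live}}c_p(x,y)\le2\eps\, d(x,y).$$
Among the live packets having a given slot, those for which it is not taken have at most $2P$ different values. There are at most four of each value, as above. There are $2L$ slots, so the remaining live packets have $\sum m_p\le2\cdot2L\cdot2P\cdot4$.
\end{proof}

\subsection{Few collisions}
The last lemma does not involve the metric. Let $Z$ be a nonempty finite set of labels, let $\lambda=1+\ln|Z|$, and let $u\ge1$ and $G\ge0$ be integers. For each node $\nu$, label $z\in Z$ and $0\le g\le G$, take a \emph{column} $(\nu,z,g)$ consisting of $2^gu$ new \emph{tokens}. The \emph{size} of this column is $2^g$. Suppose that at most $T$ tokens at each node are declared \emph{protected}. When the tokens are colored and $\CC$ is a set of columns, $\coll(\CC)$ denotes the number of its tokens minus the number of distinct colors on them.

\begin{lemma}\label{code}
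Let $K\ge L$, and let $k\ge\max\{Ku^2/\lambda,\,2LT\}$ be an integer. The tokens can be colored with $k$ colors so that:
\begin{enumerate}
\item[(a)] The protected tokens on any path down from the root have distinct colors.
\item[(b)] Let $x<y$ be a pair and $\Delta\ge0$ an integer. Let $\CC$ be a set of columns of total size $M$, all at ancestors of $x$ or $y$ of level at most $\lev(\omega)+\Delta$. Then
$$\coll(\CC)\le24\lambda\,(M+M^2/K+\Delta).$$
\end{enumerate}
\end{lemma}

\begin{proof}
We color the nodes in order of level, one token at a time. We use the method of pessimistic estimators \cite{Rag}, with a separate estimator along each path down from the root.

A \emph{pattern} $\Pi$ of type $(M,\Delta)$, where $M\ge1$, consists of a level $s$, a word $\gamma$ of at most $\Delta\le L$ left or right steps, and two sets $E,E'$ of triples $(\text{level},z,g)$ whose sizes $2^g$ add to $M$. At a node $\nu$ the pattern specifies certain columns. The set $E$ names columns on the path from the root to $\nu$. The set $E'$ names columns of level greater than $s$ on the path that follows $\gamma$ from the level $s$ ancestor of $\nu$, if there is such an ancestor. Triples which name no column are ignored.

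Let $R_\Pi(\nu)$ count the tokens named by $E$ whose color appeared on an earlier token named by $E$ or $E'$. An earlier token is never at a deeper level. So a token at an ancestor $\nu'$ of $\nu$ is counted in $R_\Pi(\nu)$ exactly when it is counted in $R_\Pi(\nu')$.

For a pattern of type $(M,\Delta)$ put
$$\phi=\max\{e,L/M\},\qquad \Gamma=12\lambda(M+M^2/K+\Delta).$$
While coloring $\nu$ we track
$$\Psi=\sum_\Pi\phi^{\,R_\Pi(\nu)-\Gamma}\,(1+2\phi Mu/k)^{U_\Pi}.$$
Here $R_\Pi(\nu)$ counts only tokens colored so far, and $U_\Pi$ is $u$ times the total size of $E$, minus the number of tokens named by $E$ that are already colored. The initial value of $\Psi$ at a node equals its final value at the parent.

For a protected token we forbid the colors of earlier protected tokens at its ancestors, including its own node. For other tokens we forbid nothing. At least $k/2$ colors are allowed. If we pick one uniformly, then it increases $R_\Pi(\nu)$ with probability at most $2Mu/k$, and it can do so only when $U_\Pi$ decreases by one. So $\Psi$ does not increase in expectation. We choose an allowed color that does not increase it. This ensures (a).

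Next we show that initially $\Psi<1$. With $t=1/(\phi|Z|)\le1/2$, the number of choices of $(E,E')$ of total size $M$ is at most
$$t^{-M}\prod_{g\ge0}(1+t^{2^g})^{2L|Z|}\le(\phi|Z|)^Me^{4L/\phi}\le\phi^{\lambda M+4M}.$$
There are $L\le\phi M\le\phi^{2M}$ choices of $s$, and at most $\phi^{\Delta+1}$ choices of $\gamma$. So there are at most $\phi^{7\lambda M+\Delta+1}$ patterns of this type. Since $U_\Pi\le Mu$ and $\phi\le 3+K/M$, we also have
$$(1+2\phi Mu/k)^{U_\Pi}\le e^{2\phi\lambda M^2/K}\le\phi^{2\lambda M+6\lambda M^2/K}.$$
Thus initially $\Psi\le\sum_{M\ge1,\,\Delta\ge0}e^{-2M-\Delta}<1$. It follows that in the end $R_\Pi(\nu)\le\Gamma$ for all $\Pi$ and $\nu$.

Now let $\CC\neq\emptyset$ be as in (b). Take $s=\lev(\omega)$, and let $\gamma$ be the path from $\omega$ to $y$, cut off after $\Delta$ steps. Let $E$ name the columns of $\CC$ at ancestors of $x$, and let $E'$ name the others. The bound on $R_\Pi(x)$ says that at most $\Gamma$ tokens of $\CC$ at ancestors of $x$ repeat an earlier color of $\CC$. The same holds with $x$ and $y$ exchanged, so $\coll(\CC)\le2\Gamma$.
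\end{proof}

\section{Construction}\label{construct}

Here are the steps which produce the map $f$ of \eqref{goal}.

\begin{enumerate}
\item[\textbf{Step 1.}] Assign bundles and vectors $\xi_I$ by Lemma~\ref{onepillar}. Split the intervals into pieces, and mark pieces by Lemma~\ref{marking}.

\smallskip
\item[\textbf{Step 2.}] Let the labels be the bundles $b$ together with the couples $(b,a)$ for $a\in[q]$. Then $\lambda=\Theta(P)$. Take
$$u=Pq,\qquad K=PL,\qquad G=\lfloor\log(L+1)\rfloor.$$
Protect the tokens of the columns $(\nu,b,g)$ with $2^g<q$, so that we may take $T=Nqu$. Color the tokens by Lemma~\ref{code}, using $k=O(P^2L/\eps^2)$ colors.

\smallskip
\item[\textbf{Step 3.}] Define the \emph{cell} $(\nu,b,a,g)$, a set of $2^gu/q$ tokens, as follows. If $2^g<q$, it is the $a$th of $q$ equal parts of the protected column $(\nu,b,g)$. If $2^g\ge q$, it is the whole unprotected column $(\nu,(b,a),g-\log q)$. Different cells are disjoint.

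\smallskip
\item[\textbf{Step 4.}] Take one coordinate for each token, and one \emph{spare} coordinate for each triple $(\text{level},b,a)$. Each piece $(I,p)$ at a node $\nu$ becomes a non-negative vector of norm $\theta_p$. For each $a\in[q]$, an unmarked piece spreads the amount $\theta_p\xi_I(a)$ evenly over the cell $(\nu,b(I),a,g_p)$. A marked piece puts that amount on the spare coordinate $(\lev(\nu),b(I),a)$. Let $F(x)$ be the sum of the vectors of the pieces containing $x$.

\smallskip
\item[\textbf{Step 5.}] Let $S$ be the linear map which adds together the protected tokens of each color, separately adds together the unprotected tokens of each color, and keeps the spare coordinates. Put $f(x)=SF(x)$.
\end{enumerate}

\begin{example}
Suppose that $\II$ consists of many copies of each singleton, so that all distances are equal. The current intervals are disjoint. As long as its current interval is nonempty, a node of level $t$ therefore receives $t+1$ tickets of each value. Its intervals are spread over $O(tu)$ tokens. This reflects the need to distinguish that node from the $2^{t-1}-1$ others on its level.
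\end{example}

\begin{proof}[Proof of Theorem~\ref{main}]
The map $f$ has $2k+LNq=O(P^2L/\eps^2)$ coordinates. The upper bound in \eqref{goal} holds because $S$ does not increase norms. For the lower bound, fix a pair $x<y$ and put $D=d(x,y)$.

Let $n_h$ count the tickets of value $h$ which are on the $x$-branch and contain $x$, or are on the $y$-branch and contain $y$. By Lemma~\ref{tickets}(a),(b) and \eqref{branch},
\begin{equation}\label{nh}
n_h\le8L,\qquad \sum_hh\,n_h\le2D.
\end{equation}
If a packet on a branch has a separating piece, then all its tickets are counted here.

\smallskip\noindent\emph{Removing cancellation within coordinates.}
From the pieces separating $x$ and $y$ we discard three groups. These are the pieces of the intervals discarded in Lemma~\ref{onepillar}(b), the pieces discarded in Lemma~\ref{marking}(b), and the marked pieces on the two branches. The last group weighs at most $512\eps D$, by Lemma~\ref{marking}(a) and \eqref{nh}. So the total discarded weight is $O(\eps D)$.

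Let $v$ be the sum of the vectors of the remaining separating pieces, with sign $+$ for those containing $x$ and sign $-$ for those containing $y$. Each coordinate of $v$ receives contributions from one node only. For a spare coordinate this is because the remaining marked pieces are at ancestors of $\omega$. The contributions to a coordinate all have the same sign. This is automatic at nodes other than $\omega$, and at $\omega$ it is Lemma~\ref{onepillar}(b). Therefore
$$d_\FF(x,y)-O(\eps D)\le\|v\|\le D,\qquad \|f(x)-f(y)-Sv\|=O(\eps D).$$
It remains to show that $\|v\|-\|Sv\|=O(\eps D)$.

\smallskip\noindent\emph{Reduction to collisions.}
Any real numbers $v_1,\dots,v_m$ satisfy
$$\sum_j|v_j|-\Big|\sum_jv_j\Big|\le2\Big(\sum_j|v_j|-\max_j|v_j|\Big)=2\int_0^\infty\big(\#\{j:|v_j|>t\}-1\big)_+\,dt.$$
We apply this to each set of tokens added together by $S$. By Lemma~\ref{code}(a), a protected token at an ancestor of $\omega$ is added to no other token in the support of $v$, so we may ignore it. For $\eta>0$, let $\CC_\eta$ be the set of columns containing a token, not ignored, at which $|v|>\eta/u$. Let $M(\eta)$ be their total size. Let $\Delta(\eta)\ge0$ be least such that their levels are at most $\lev(\omega)+\Delta(\eta)$. Enlarging a set of tokens cannot reduce its number of collisions. So Lemma~\ref{code}(b) gives
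\begin{equation}\label{loss}
\|v\|-\|Sv\|\le\frac{48\lambda}{u}\int_0^\infty\Big(M(\eta)+\frac{M(\eta)^2}{K}+\Delta(\eta)\Big)\,d\eta.
\end{equation}
Since $\lambda/u=O(\eps)$, we must show that the integral is $O(D)$.

Write $M=M_0+M_1$, where $M_0$ comes from the ancestors of $\omega$ and $M_1$ from the branches. For fixed $\nu,b,g$ the cells $(\nu,b,a,g)$ fill columns of total size $2^g$. Hence, by Lemma~\ref{onepillar}(a), a packet $p$ uses columns of total size at most $3m_p$.

\smallskip\noindent\emph{The ancestors of $\omega$.}
The columns counted by $M_0$ are unprotected. Each is a single cell, so $v$ is constant on it. Thus $\int M_0\le\|v\|\le D$. By Lemma~\ref{marking}(b) the upper nodes contribute at most $96PL$ to $M_0(\eta)$, and $\omega$ contributes at most $2N(L+1)$. So $M_0(\eta)=O(K)$ for every $\eta$, and $\int M_0^2=O(KD)$.

\smallskip\noindent\emph{The branches.}
By Lemmas~\ref{onepillar}(a) and~\ref{tickets}(c), a packet $p=(\nu,i,h)$ contributes to any one token at most
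$$\frac{4hm_p}{2^i}\cdot\frac{2^{i+1}}q\cdot\frac{q}{2^{g_p}u}\le\frac{16h}u.$$
By Lemma~\ref{tickets}(d), at most three packets of each value contribute to that token. So at a token with $|v|>\eta/u$, some contributing packet has value greater than $\eta/96$. It follows that
$$M_1(\eta)\le3\sum_{h>\eta/96}n_h.$$
Using \eqref{nh} we obtain $\int M_1=O(D)$ and
$$\int M_1^2\le 18\cdot96\sum_{h'}n_{h'}\sum_{h\le h'}h\,n_h=O(L)\sum_{h'}h'n_{h'}=O(LD).$$
Finally, $\Delta(\eta)\le L$ always. If $\eta\ge96$ and $\Delta(\eta)>0$, then a deepest column of $\CC_\eta$ receives a contribution from a packet of value $h>\eta/96\ge1$. Lemma~\ref{tickets}(f) gives $\Delta(\eta)\le n_{h/2}\le\sum_{h'>\eta/192}n_{h'}$. By \eqref{count} and \eqref{nh},
$$\int\Delta\le96L+192\sum_hh\,n_h=O(D).$$

Since $M^2\le2M_0^2+2M_1^2$ and $K\ge L$, the integral in \eqref{loss} is $O(D)$. This proves \eqref{goal}, and with it the theorem.
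\end{proof}

\section{Graphs, networks and future directions}\label{future}

Stars are Kalmanson. So by \eqref{lower} and Theorem~\ref{main}, for every fixed small $\eps$ the worst-case dimension for Kalmanson metrics is $\Theta(\log n)$. The same upper bound holds for several families that arise from graphs.

\begin{corollary}
Each of the following $n$-point metrics embeds with distortion $1+\eps$ into $\ell_1$ of dimension $O(\eps^{-2}\log^2(1/\eps)\log n)$. The graphs are connected and have arbitrary positive edge weights.
\begin{enumerate}
\item[(a)] The shortest-path metric on $n$ vertices of one face of a planar graph, and in particular the metric of an outerplanar graph.
\item[(b)] The shortest-path metric of a graph with no $K_{2,3}$ minor.
\item[(c)] The effective resistance on the $n$ terminals of an electrical network drawn without crossings in a disk, with the terminals on the boundary.
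\end{enumerate}
\end{corollary}

\begin{proof}
We check that each is Kalmanson. In (a), let $i,j,k,l$ occur in that order around the face. Shortest paths from $i$ to $k$ and from $j$ to $l$ share a vertex. Reconnecting them there, in the two possible ways, gives the two inequalities.

In (b), every block of the graph is outerplanar or is $K_4$. Every metric on four points is Kalmanson, since we can order the points so that the largest of the three sums is on the left. Now suppose that two Kalmanson metrics are glued at a point $z$. Insert the other points of the second circular order, in order, directly after $z$ in the first. Arcs avoiding $z$ remain arcs, and their weights give the glued metric. So it is Kalmanson by Theorem~\ref{kal}, and we can glue the blocks one at a time.

For (c), Forcey \cite{For} proved that the resistance metric on the terminals of a connected circular planar network is Kalmanson.
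\end{proof}

Part (b) cannot be extended to a larger minor-closed class. Indeed, the pentagonal inequality shows that $K_{2,3}$ needs distortion at least $4/3$ in $\ell_1$ of any dimension.

Two questions remain. Our upper bound and the lower bound \eqref{lower} differ by a factor of order $\log^3(1/\eps)$. Is the Euclidean bound $O(\eps^{-2}\log n)$ valid for all Kalmanson metrics? Also, the estimator in Lemma~\ref{code} has more than polynomially many terms, and we have not shown how to evaluate it efficiently. Can an embedding of this dimension be found in polynomial time?

\end{document}
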